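\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\sg}{\sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\lm}{\lambda}
\newcommand{\Lm}{\Lambda}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\fm}{\mathfrak m}
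\newcommand{\BV}{\mathrm{BV}}
\newcommand{\ic}{\mathrm{ic}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Einf}{Einf}

\title[Stability of Lyapunov spectra for random dynamical systems]
{Stability of the Lyapunov spectrum for non-transitive random open and closed dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the isolated Lyapunov exponents and Oseledets spaces of a quasi-compact cocycle on a Banach space are stable under small independent noise which enters polynomially and has a regular law. The noise may act in arbitrary directions, even in a single one. The driving is only assumed ergodic, and no domination is required. In particular, the isolated spectrum of a random open or closed interval map is stable under random perturbations of the weights. We also show that Ulam's method recovers every exponent above the Lasota--Yorke threshold, together with its Oseledets space, once independent noise of polynomially small size is added to the Ulam matrices. Without the noise this is false. None of the results uses mixing or covering.
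\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The long-term behaviour of a random interval map is encoded in the Lyapunov spectrum of its cocycle of transfer operators. The top exponent is the expected pressure, which determines escape rates through holes. Atnip, Froyland, Gonz\'alez-Tokman and Vaienti \cite{AFGTV} showed that for strongly contracting potentials this exponent is simple and isolated, even if the maps are open and non-transitive. The lower exponents give rates of decay of correlations, and their Oseledets spaces describe coherent structures \cite{FLQ1}. In applications these objects are computed from perturbed or discretized operators, usually by Ulam's method \cite{FLS}. It is therefore a basic question whether they survive perturbation.

For a single operator the answer is the theorem of Keller and Liverani \cite{KL}. For cocycles the answer can be negative. Lyapunov exponents of matrix cocycles are often discontinuous \cite{Bochi}, and Gonz\'alez-Tokman and Quas \cite{GTQ21} found expanding circle maps for which all exponents but the first collapse to $-\infty$ under arbitrarily small perturbations. The positive results for transfer operators concern the leading Oseledets space of closed systems \cite{FGTQ14}, or splittings which are uniformly hyperbolic \cite{Crimmins}.

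Ledrappier and Young \cite{LY} discovered that, for invertible matrices, stability is restored by independent noise which spreads over all directions; see also \cite{Ochs}. Froyland, Gonz\'alez-Tokman and Quas extended this to non-invertible matrices \cite{FGTQ15}, and to compact cocycles on Hilbert space with Gaussian noise in every matrix entry \cite{FGTQ19}. These theorems do not apply to transfer operators on $\BV$, which are not compact. Nor do they apply to noise which keeps a transfer operator a transfer operator, since such noise is highly degenerate.

In this work we remove both obstacles. The following statement summarizes the results. The class of maps and the notion of stability are defined in \S\ref{S:setting}, and the precise theorems are in \S\ref{S:main}.

\begin{thm}
Let $\cL_\om$ be the transfer operator on $\BV$ of a random open or closed interval map with weights $g_\om$, driven by an ergodic, invertible, probability preserving transformation $\sg$.
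\begin{enumerate}[(A)]
\item Let $\xi_t$ be i.i.d.\ bounded real random variables with a bounded density, and let $\phi_\om\in\BV$ take countably many values, with $\log^+\|\phi_\om\|$ integrable. At time $t$, use the weight $g_{\sg^t\om}(1+\ep\xi_t\phi_{\sg^t\om})$. As $\ep\to0$, every Lyapunov exponent above the index of compactness converges, with its multiplicity, and its Oseledets space converges in probability. The same holds for every quasi-compact cocycle on every Banach space, with noise acting in arbitrary directions.
\item Suppose that the branches are Lipschitz, with log-integrable constants. Fix any $a\geq2$. At each time, add to every entry of the $N\times N$ Ulam matrix of $\cL_\om$ an independent random number, uniform in $[0,N^{-a}]$. As $N\to\infty$, every exponent above the Lasota--Yorke threshold converges, with its multiplicity, and its Oseledets space converges in probability in $L^1$.
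\item Without the added noise, (B) fails, already for i.i.d.\ compositions of two piecewise linear expanding Markov maps.
\end{enumerate}
\end{thm}

To our knowledge, the general form of (A) is new even for matrices, where it contains the additive uniform noise of \cite{FGTQ15}. Part (B) appears to be the first convergence theorem for the subleading spectrum of an Ulam scheme which needs no hyperbolicity of the splitting. In \S\ref{S:examples} we apply the results to the non-transitive and intermittent maps of \cite{AFGTV}, and prove (C).

The difficulty is the lower bound for sums of exponents. Earlier proofs use the noise to steer a subspace back towards the fast Oseledets space, which degenerate noise cannot do. For (A) we argue differently. Volume growth is subharmonic in the complexified amplitude of the noise, an observation going back to Herman \cite{Herman} and Craig and Simon \cite{CS}. It is therefore nearly maximal at \emph{some} real amplitude close to $\ep$. The regularity of the noise then lets us return to amplitude exactly $\ep$, one time step after another, at a cost which does not depend on $\ep$.

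For (B) we use cones on good blocks of logarithmic length, as in \cite{LY,FGTQ15}, together with two-norm estimates in the spirit of \cite{KL}. The use of logarithmic integrals of determinants also comes from \cite{FGTQ15}. The new difficulty is that during a bad stretch the true Oseledets spaces may be invisible on the grid. We cross such stretches along a full branch, and join the pieces with an exact factorization of minors. That convergence of the exponents forces convergence of the spaces is known in finite dimensions \cite{Ochs}; we prove the version needed here.

\section{Notation and setting}\label{S:setting}

\subsection{Cocycles and the Lyapunov spectrum}
Throughout, $\sg$ is an ergodic, invertible, measure preserving transformation of a probability space $(\Om,\PP)$, and $(\cB,\|\cdot\|)$ is a complex Banach space. Real spaces are complexified. A \emph{cocycle} is a map $\om\mapsto\cL_\om$ into the bounded operators on $\cB$ which is measurable and separably valued for the operator norm, with $\log^+\|\cL_\om\|\in L^1(\PP)$. We write $\cL_\om^{(n)}=\cL_{\sg^{n-1}\om}\cdots\cL_\om$, and use the same notation for products of scalar functions.

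We give the algebraic exterior power $\wedge^j\cB$ the projective norm. Thus $\|x\|$ is the infimum of $\sum_l\prod_i\|f_{l,i}\|$ over all representations $x=\sum_lf_{l,1}\wedge\dots\wedge f_{l,j}$. We have $\|x\wedge y\|\leq\|x\|\|y\|$, and for functionals $w_i$,
\begin{equation}\label{eq:det}
|\det(w_i(f_l))_{i,l}|\leq j!\,\|w_1\|\cdots\|w_j\|\,\|f_1\wedge\dots\wedge f_j\|.
\end{equation}
For an operator $A$ and a subspace $U$ of dimension $j$, let $J(A|U)=\|(\wedge^jA)x\|/\|x\|$, where $0\neq x\in\wedge^jU$. This is multiplicative under composition. Let $\fm(A|U)$ be the minimum of $\|Af\|$ over unit vectors $f\in U$. For $0\neq f\in U$,
\begin{equation}\label{eq:J}
J(A|U)\leq C_j\frac{\|Af\|}{\|f\|}\|\wedge^{j-1}A\|,
\qquad
\|A|_U\|\,\fm(A|U)^{j-1}\leq C_jJ(A|U),
\end{equation}
with $C_j=j\cdot j!$. Indeed, a unit vector of $U$ has a coordinate of modulus at least $1/j$ in an Auerbach basis. By \eqref{eq:det}, it can be completed to a basis of unit vectors whose wedge has norm at least $1/C_j$. This gives the first inequality. The second follows by choosing such a basis in $AU$ and applying the inverse of $A|_U$.

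Let $\|A\|_\ic$ be the infimum of the $t>0$ such that finitely many balls of radius $t$ cover the image of the unit ball. By subadditivity, the following limits exist and are also infima over $n$:
\[
\kappa_0(\cL)=\lim_n\frac1n\int\log\|\cL_\om^{(n)}\|_\ic\,d\PP,
\qquad
\Sigma_j(\cL)=\lim_n\frac1n\int\log\|\wedge^j\cL_\om^{(n)}\|\,d\PP .
\]
The first is the \emph{index of compactness}. The Lyapunov exponents larger than $\kappa_0$ have finite multiplicity. We list them with multiplicity as $\lm_1\geq\lm_2\geq\cdots$. If the list is finite, we set the remaining $\lm_j$ equal to $\kappa_0$.

We use the semi-invertible multiplicative ergodic theorem in the following form.\footnote{The topological hypotheses of \cite{FLQ2} hold after passing to the shift on two-sided sequences of operators, which is a factor of $\sg$. The statements about $U$ are the finite-dimensional Oseledets theorem for the restriction to $U$. For the description of exponents by volumes, see \cite{GTQ15}.}

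\begin{theorem}[\cite{FLQ2}]\label{thm:met}
Suppose $\lm_k>\lm_{k+1}$. Let $\mu_1>\dots>\mu_r$ be the distinct values among $\lm_1,\dots,\lm_k$, with multiplicities $d_1,\dots,d_r$. Almost everywhere there is a measurable splitting into closed subspaces
\[
\cB=E_1(\om)\oplus\dots\oplus E_r(\om)\oplus F(\om),\qquad \dim E_i=d_i,
\]
with $\cL_\om E_i(\om)=E_i(\sg\om)$, $\cL_\om F(\om)\subset F(\sg\om)$ and $\limsup\frac1n\log\|\cL_\om^{(n)}|_{F(\om)}\|\leq\lm_{k+1}$. If $U$ is a sum of some of the $E_i(\om)$, then the exponential growth rates of $\|\cL^{(n)}_\om|_U\|$, $\fm(\cL^{(n)}_\om|U)$ and $J(\cL^{(n)}_\om|U)$ exist. They are the largest, the least and the sum of the corresponding exponents.

Moreover, $\Sigma_j(\cL)\leq\lm_1+\dots+\lm_j$ for every $j$, with equality if $\lm_j>\kappa_0$.
\end{theorem}

For such $U$, the function $\log J(\cL_\om|U)$ has an integrable positive part and a finite Birkhoff limit. Hence it is integrable, and
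\begin{equation}\label{eq:meanJ}
\int\log J(\cL_\om^{(n)}|U)\,d\PP=n\cdot(\text{sum of the exponents on }U).
\end{equation}

Our perturbations $\cL^\ep$ are cocycles over the product of $\sg$ with a Bernoulli shift, whose points $\xi=(\xi_t)_{t\in\mathbb Z}$ are the noise. This product $\hat\sg$ is ergodic. We write $\hat\om=(\om,\xi)$, and $\lm_j^\ep$ for the exponents of $\cL^\ep$. Integration over $\hat\om$ is denoted by $\EE$, and integration over the noise alone by $\EE_\xi$.

\begin{definition}\label{def:stable}
Let $\kappa\geq\kappa_0(\cL)$ be real, and let $|\cdot|\leq\|\cdot\|$ be a norm on $\cB$. Call $k\geq1$ \emph{admissible} if $\lm_k>\max(\lm_{k+1},\kappa)$. The spectrum above $\kappa$ is \emph{stable in $|\cdot|$} if, for every admissible $k$, the following hold as $\ep\to0$.
\begin{enumerate}[(i)]
\item $\lm_j^\ep\to\lm_j$ for $j\leq k$, and $\limsup\lm_{k+1}^\ep\leq\max(\lm_{k+1},\kappa)$.
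\item For $i\leq r$, let $E_i^\ep(\hat\om)$ be the sum of the Oseledets spaces of $\cL^\ep$ whose exponents tend to $\mu_i$. (By (i), it has dimension $d_i$ for small $\ep$.) Then
\[
\sup_{f\in E_i^\ep(\hat\om),\,|f|=1}\ \inf_{v\in E_i(\om)}|f-v|\longrightarrow0\quad\text{in probability.}
\]
\end{enumerate}
\end{definition}

\subsection{Polynomial noise}\label{S:poly}
\begin{definition}
A probability measure $\nu$ on $[-1,1]^d$ is \emph{regular} if, for each $D\geq1$, the map $P\mapsto\int\log|P|\,d\nu$ is finite and continuous on the nonzero complex polynomials of degree at most $D$.
\end{definition}

\begin{lemma}
The measure $\nu$ is regular if it has a density in $L^p$ for some $p>1$. It is also regular if $d=1$ and $\nu(Z)\leq C\,\mathrm{Leb}(Z)^c$ for all intervals $Z$ and some $C,c>0$.
\end{lemma}
\begin{proof}
Suppose $\deg P\leq D$ and $\sup_{[-1,1]^d}|P|=1$. The Remez inequality of \cite{BG} states that $\{x\in[-1,1]^d:|P(x)|\leq t\}$ has Lebesgue measure at most $C_dt^{1/D}$. (For complex $P$, apply it to the real part of a suitable unimodular multiple.) When $d=1$, this set is a union of at most $D+1$ intervals. In both cases $\nu\{|P|\leq t\}\leq C't^{c'}$, uniformly in $P$. So the functions $\log|P|$ are uniformly integrable, and Vitali's theorem applies.
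\end{proof}

Let $\cL$ be a cocycle, let $q\geq1$, and let $R_{\cdot,\iota}$ be arbitrary cocycles, indexed by multi-indices $\iota$. A \emph{polynomial perturbation} of $\cL$ is given by
\begin{equation}\label{eq:poly}
\cL^\ep_{\om,\xi}=\cL_\om(\ep\xi_0),\qquad
\cL_\om(x)=\cL_\om+\sum_{1\leq|\iota|\leq q}x^\iota R_{\om,\iota}\quad(x\in\mathbb C^d),
\end{equation}
where the $\xi_t$ are i.i.d.\ with a regular law $\nu$. No assumption is made on the span of the operators $R_{\om,\iota}$.

\subsection{Random maps and Ulam's method}\label{S:maps}
We take the class of maps from \cite[\S2]{AFGTV}. Let $I=[0,1]$. On $\BV$ we use the norms $|f|=\int_I|f|\,dx$ and $\|f\|=\var(f)+|f|$, where $\var$ is the essential variation. Note that $\|f\|_\infty\leq\|f\|$.

Let $\om\mapsto(T_\om,H_\om,g_\om)$ be measurable and take countably many values. The hole $H_\om$ is a finite union of intervals, possibly empty. Its complement is partitioned into a finite family $\mathcal Z_\om$ of intervals on which $T_\om$ is continuous and strictly monotone. At least one of these branches is \emph{full}, that is, it is mapped onto $I$. The weight $g_\om$ is positive and of bounded variation, and
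\[
\log\#\mathcal Z_\om,\quad\log\|g_\om\|_\infty,\quad\log\Einf g_\om,\quad\var(g_\om)/\|g_\om\|_\infty\ \in L^1(\PP),
\]
where $\Einf$ is the essential infimum. The transfer operators
\[
\cL_\om f=\sum_{Z\in\mathcal Z_\om}\ind_{T_\om Z}\cdot(fg_\om)\circ(T_\om|_Z)^{-1}
\]
form a cocycle on $\BV$.

For Ulam's method we also assume that the branches are $D_\om$-Lipschitz, with $\log D_\om\in L^1(\PP)$. We fix a Lasota--Yorke inequality
\begin{equation}\label{eq:LY}
\|\cL_\om f\|\leq\alpha_\om\|f\|+B_\om|f|,\qquad\log\alpha_\om,\ \log^+B_\om\in L^1(\PP),
\end{equation}
and call $\kappa=\int\log\alpha_\om\,d\PP$ the \emph{Lasota--Yorke threshold}. Such an inequality always exists. Since full branches have length at least $1/D_\om$, the estimates of \cite[\S3]{AFGTV} give one with
\begin{equation}\label{eq:alpha}
\alpha_\om=3\big(\|g_\om\|_\infty+\var(g_\om)\big)(1+2\chi_\om),
\end{equation}
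where $\chi_\om$ is the largest number of contiguous non-full branches.

Divide $I$ into $N$ equal intervals $I_i$. Let $e_i=\ind_{I_i}$, $e_i^*(f)=N\int_{I_i}f\,dx$ and $\Pi_Nf=\sum_ie_i^*(f)e_i$. The \emph{Ulam matrix} is $U_\om=(e_i^*(\cL_\om e_j))_{i,j}$. Fix $a\geq2$ and numbers $N^{-a}\leq\zeta_N\leq N^{-2}$. Let the $\xi_t$ be independent $N\times N$ matrices with i.i.d.\ entries in $[-1,1]$, whose density is bounded by a constant $K_0$. The \emph{randomized Ulam scheme} is the cocycle
\begin{equation}\label{eq:ulam}
\cL^{\ep}_{\om,\xi}f=\Pi_N\cL_\om\Pi_Nf+\zeta_N\sum_{i,j}(\xi_0)_{ij}\,e_j^*(f)\,e_i,\qquad\ep=1/N.
\end{equation}
It has finite rank. Its finite exponents and their Oseledets spaces are those of the matrices $U_\om+\zeta_N\xi_0$, acting on step functions.

\section{Basic estimates}\label{S:basic}

\subsection{A common framework}
Let $\cL$ be a cocycle and $|\cdot|\leq\|\cdot\|$ a second norm. Let $b_\om\geq2$ and $\alpha_\om\in[1/b_\om,b_\om]$ be measurable, with $\log b_\om\in L^1(\PP)$. Put $\kappa=\int\log\alpha_\om\,d\PP$ and $\beta=\int\log b_\om\,d\PP$. For $0\leq\ep\leq1$, let $\cN_\ep(\om)$ be the set of operators $A$ such that, for all $f$,
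\[
\|Af\|\leq\alpha_\om\|f\|+b_\om|f|,\quad
\|Af\|\leq b_\om\|f\|,\quad
|Af|\leq b_\om|f|,\quad
|Af-\cL_\om f|\leq\ep b_\om\|f\|.
\]
Our \emph{standing assumptions} are that $\cL_\om\in\cN_0(\om)$ and $\kappa\geq\kappa_0(\cL)$.

An \emph{$\ep$-product at $\om$} is an operator $A^{(n)}=A_{n-1}\cdots A_0$ with $A_t\in\cN_\ep(\sg^t\om)$. Telescoping, and iterating the first inequality, we get
\begin{gather}
|A^{(n)}f-\cL_\om^{(n)}f|\leq\ep nb_\om^{(n)}\|f\|,\label{eq:tel}\\
\|A^{(n)}f\|\leq\alpha_\om^{(n)}\|f\|+\sum_{t<n}\alpha^{(n-1-t)}_{\sg^{t+1}\om}\,b_{\sg^t\om}\,|A^{(t)}f|
\leq\alpha_\om^{(n)}\|f\|+nb_\om^{(n)}|f|.\label{eq:iter}
\end{gather}

\begin{lemma}\label{lem:fit}
In each of the following cases, $b_\om$ can be chosen so that the standing assumptions hold, $\cL^\ep_{\om,\xi}\in\cN_\ep(\om)$, and $\limsup_{\ep\to0}\kappa_0(\cL^\ep)\leq\kappa$.
\begin{enumerate}[(a)]
\item A polynomial perturbation, with $|\cdot|=\|\cdot\|$ and $\alpha_\om=e^\kappa$ for any real $\kappa\geq\kappa_0(\cL)$. Here $\cL_\om(x)\in\cN_\ep(\om)$ for all complex $x$ with $|x|_\infty\leq\ep$.
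\item The randomized Ulam scheme, with $\alpha_\om$ as in \eqref{eq:LY}. Here $\cL_\om$ has a right inverse $Q_\om$ with $\|Q_\om\|\leq b_\om$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), take $b_\om=2+e^{|\kappa|}+\|\cL_\om\|+\sum_\iota\|R_{\om,\iota}\|$. By \eqref{eq:tel},
\[
\kappa_0(\cL^\ep)\leq\frac1n\int\log\big(\|\cL_\om^{(n)}\|_\ic+\ep nb_\om^{(n)}\big)\,d\PP .
\]
Let $\ep\to0$ and then $n\to\infty$.

For (b), choose a full branch $Z$ and put $Q_\om f=\ind_Z\cdot(f\circ T_\om)/g_\om$. Then $\cL_\om Q_\om$ is the identity. Since $\var(1/g)\leq\var(g)/(\Einf g)^2$, we have $\log^+\|Q_\om\|\in L^1(\PP)$. A change of variables gives $|\cL_\om f|\leq D_\om\|g_\om\|_\infty|f|$. The projection $\Pi_N$ increases neither $\var$ nor $|\cdot|$, and $|f-\Pi_Nf|\leq\var(f)/N$. Hence
\[
|\Pi_N\cL_\om\Pi_Nf-\cL_\om f|\leq(D_\om\|g_\om\|_\infty+\alpha_\om+B_\om)\|f\|/N.
\]
The noise term $\Delta f$ in \eqref{eq:ulam} satisfies $|\Delta f|\leq\zeta_NN|f|\leq|f|/N$ and $\|\Delta f\|\leq(2N+1)|\Delta f|\leq3|f|$. So we may take
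\[
b_\om=4+\alpha_\om+\alpha_\om^{-1}+B_\om+D_\om\|g_\om\|_\infty+\|Q_\om\|.
\]
By \eqref{eq:iter}, $\|\cL_\om^{(n)}(1-\Pi_N)\|\leq2\alpha_\om^{(n)}+nb_\om^{(n)}/N$. Thus $\|\cL_\om^{(n)}\|_\ic\leq2\alpha_\om^{(n)}$, and $\kappa_0(\cL)\leq\kappa$. Finally, $\kappa_0(\cL^\ep)=-\infty$.
\end{proof}

From now on we fix an admissible $k$ and use the notation of Theorem~\ref{thm:met}. We set
\begin{gather*}
\mu_{r+1}=\max(\lm_{k+1},\kappa),\qquad\gamma=\min_{i\leq r}(\mu_i-\mu_{i+1})>0,\\
\Lm_j=\lm_1+\dots+\lm_j\quad(0\leq j\leq k),\qquad\Lm_{k+1}=\Lm_k+\mu_{r+1}.
\end{gather*}
Let $V(\om)=\bigoplus_{i\leq r}E_i(\om)$. Let $P_{i,\om}$ be the projection onto $E_i(\om)$ given by the splitting. Put $P_\om=\sum_iP_{i,\om}$ and $p_\om(f)=\sum_i\|P_{i,\om}f\|$.

\subsection{Weak continuity of the projections}
\begin{lemma}\label{lem:holder}
There are $\theta\in(0,1)$ and a measurable function $1\leq K_\om<\infty$ such that $p_\om(f)\leq K_\om|f|^\theta\|f\|^{1-\theta}$ for all $f$. In particular, $\|v\|\leq K_\om^{1/\theta}|v|$ on $V(\om)$.
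\end{lemma}
\begin{proof}
Write $\cL_\om^{(n)}P_\om f=\cL_\om^{(n)}f-\cL_\om^{(n)}(f-P_\om f)$. Bound the first term by \eqref{eq:iter}, and the second by the growth rate on $F$. By Theorem~\ref{thm:met} and Birkhoff's theorem, there is a measurable $C_\om$ such that, for all $n\geq0$,
\[
e^{n(\mu_r-\gamma/4)}\|P_\om f\|\leq C_\om\big(e^{n(\mu_{r+1}+\gamma/4)}\|f\|+e^{n(\beta+1)}|f|\big).
\]
So $\|P_\om f\|\leq C_\om(e^{-n\gamma/2}\|f\|+e^{nc}|f|)$, where $c=\beta+1-\mu_r+\gamma/4>0$. Take $n=\lfloor\log(\|f\|/|f|)/(c+\gamma/2)\rfloor$, and use $P_{i,\om}=P_{i,\om}P_\om$. This gives the claim with $\theta=\gamma/(2c+\gamma)$.
\end{proof}

\subsection{Good blocks}
For $\delta\in(0,1)$ and $m\in\mathbb N$, let $G_m=G_m(\delta)$ be the set of $\om$ with the following properties.
\begin{enumerate}[(G1)]
\item $K_\om\leq e^{\delta m}$ and $K_{\sg^m\om}\leq e^{\delta m}$.
\item For $0\leq t\leq m$, we have $\|\cL_\om^{(t)}|_{F(\om)}\|\leq e^{t\mu_{r+1}+\delta m}$, and unit vectors $v\in E_i(\om)$ satisfy $e^{t\mu_i-\delta m}\leq\|\cL_\om^{(t)}v\|\leq e^{t\mu_i+\delta m}$.
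\item For $0\leq t<m$, we have $\alpha_{\sg^t\om}^{(m-t)}\leq e^{(m-t)\kappa+\delta m}$ and $b_{\sg^t\om}\leq e^{\delta m}$. Also $b_\om^{(m)}\leq e^{m(\beta+1)}$.
\item $J(\cL_\om^{(m)}|V(\om))\geq e^{m(\Lm_k-\delta)}$.
\end{enumerate}
By Theorem~\ref{thm:met} and Birkhoff's theorem, $\PP(G_m)\to1$. Since $\frac1m\log b_\om^{(m)}$ converges in $L^1$, it follows that
\begin{equation}\label{eq:bad}
\int_{\Om\setminus G_m}\Big(1+\frac1m\log b_\om^{(m)}\Big)\,d\PP\longrightarrow0\qquad(m\to\infty).
\end{equation}
We abbreviate $s_\om(f)=\sum_{i\leq r}e^{m\mu_i}\|P_{i,\om}f\|$.

\begin{lemma}\label{lem:block}
There is $H\geq1$ with the following property. Let $\delta\in(0,1)$, let $m$ be large depending on $\delta$, and let $\ep\leq e^{-Hm}$. If $\om\in G_m$ and $A$ is an $\ep$-product of length $m$ at $\om$, then for all $f$,
\begin{gather}
\|Af\|\leq e^{5\delta m}\big(s_\om(f)+e^{m\mu_{r+1}}\|f\|\big),\label{eq:B1}\\
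\sum_{i\leq r}\|P_{i,\sg^m\om}Af-\cL_\om^{(m)}P_{i,\om}f\|\leq e^{m\mu_{r+1}}\|f\|.\label{eq:B2}
\end{gather}
\end{lemma}
\begin{proof}
By \eqref{eq:tel} and (G1)--(G3), for $t<m$,
\[
|A^{(t)}f|\leq e^{\delta m}\sum_{i\leq r}e^{t\mu_i}\|P_{i,\om}f\|+2e^{2\delta m+t\mu_{r+1}}\|f\|+\ep me^{m(\beta+1)}\|f\|.
\]
Insert this into the first inequality of \eqref{eq:iter}. The coefficient of $|A^{(t)}f|$ there is at most $e^{(m-1-t)\kappa+2\delta m}$, and $(m-t)\kappa+t\mu_i\leq m\mu_i$ for $i\leq r+1$. So all terms without $\ep$ contribute at most $Cme^{4\delta m}(s_\om(f)+e^{m\mu_{r+1}}\|f\|)$, with $C$ depending only on $\kappa$. The terms with $\ep$ contribute at most $\ep m^2e^{m(|\kappa|+\beta+3)}\|f\|$. This gives \eqref{eq:B1} if $H$ is large.

The left side of \eqref{eq:B2} equals $p_{\sg^m\om}(Af-\cL_\om^{(m)}f)$. By Lemma~\ref{lem:holder} and \eqref{eq:tel}, it is at most $e^{\delta m}(\ep m)^\theta\cdot2b_\om^{(m)}\|f\|$. This gives \eqref{eq:B2} if $H$ is large.
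\end{proof}

\begin{lemma}[Upper bound]\label{lem:upper}
For every $\eta>0$ and every sufficiently large $m$, there is a function $Y\geq0$ on $\Om$ with $\int Y\,d\PP\leq\eta m$ such that
\[
\log\|\wedge^jA\|\leq m\Lm_j+Y(\om)\qquad(0\leq j\leq k+1)
\]
for all $\ep\leq e^{-Hm}$ and all $\ep$-products $A$ of length $m$ at $\om$.
\end{lemma}
\begin{proof}
Let $\om\in G_m$, and let $f_1,\dots,f_j$ be unit vectors. Split each of them into its $r+1$ Oseledets components. By (G1) and \eqref{eq:B1}, the image under $A$ of a component in $E_i$ has norm at most $2e^{6\delta m+m\mu_i}$. The same holds for $F$, with $i=r+1$. Now expand $f_1\wedge\dots\wedge f_j$. Terms with more than $d_i$ factors from $E_i$ vanish, so
\[
\|\wedge^jA\|\leq\big(2(r+1)e^{6\delta m}\big)^je^{m\Lm_j}.
\]
For $\om\notin G_m$, use $\|\wedge^jA\|\leq(b_\om^{(m)})^j$. Choose $\delta$ small and apply \eqref{eq:bad}.
\end{proof}

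\section{Invariant cones along good blocks}\label{S:cones}

This section is needed only for Ulam's method. Consider the cones
\[
\cC_\om=\{f\in\cB:\|f\|\leq e^{7\delta m}p_\om(f)\}\supset V(\om).
\]

\begin{lemma}\label{lem:cone}
Let $0<\delta<\min(1,\gamma/9)$, let $m$ be large, and let $\ep\leq e^{-Hm}$. Suppose $\sg^{lm}\om\in G_m$ for $0\leq l<\ell$. Then every $\ep$-product of length $\ell m$ at $\om$ satisfies
\[
\log\|\wedge^kA^{(\ell m)}\|\geq\ell m\big(\Lm_k-(k+2)\delta\big).
\]
\end{lemma}
\begin{proof}
First let $\om\in G_m$, let $A$ have length $m$, and write $\om'=\sg^m\om$. If $f\in\cC_\om$, then
\begin{equation}\label{eq:small}
e^{m\mu_{r+1}}\|f\|\leq e^{m\mu_r-2\delta m}p_\om(f)\leq e^{-2\delta m}s_\om(f).
\end{equation}
So \eqref{eq:B2} and (G2) give $p_{\om'}(Af)\geq\frac12e^{-\delta m}s_\om(f)$, while \eqref{eq:B1} gives $\|Af\|\leq2e^{5\delta m}s_\om(f)$. Hence $A\cC_\om\subset\cC_{\om'}$, and $A$ kills no nonzero vector of $\cC_\om$.

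Let $U\subset\cC_\om$ be a subspace of dimension $k$. Then $P_\om:U\to V(\om)$ is bijective. Define $S:V(\om)\to V(\om)$ by
\[
P_{\om'}Af=\cL_\om^{(m)}(1+S)P_\om f\qquad(f\in U).
\]
By (G2), \eqref{eq:B2} and \eqref{eq:small}, the norm of $S$ with respect to $p_\om$ is at most $e^{-\delta m}\leq\frac12$. Thus $|\det(1+S)|\geq2^{-k}$. By (G4), for $x\in\wedge^kU$,
\[
\|\wedge^k(P_{\om'}A)x\|\geq2^{-k}e^{m(\Lm_k-\delta)}\|(\wedge^kP_\om)x\|.
\]
Iterate this $\ell$ times, starting from $U=V(\om)$. At the end, use $\|P_{\sg^{\ell m}\om}\|\leq e^{\delta m}$, which follows from (G1). We get $\log\|\wedge^kA^{(\ell m)}\|\geq\ell m(\Lm_k-\delta)-\ell k\log2-k\delta m$.
\end{proof}

\section{Lower bounds for the perturbed exponents}\label{S:lower}

\subsection{Polynomial noise}
In this section, we prove the following.

\begin{proposition}\label{prop:poly}
For a polynomial perturbation, $\liminf_{\ep\to0}\Sigma_k(\cL^\ep)\geq\Lm_k$.
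\end{proposition}
\begin{proof}
For $0<\tau\leq1$, let
\[
\rho(\tau)=\sup\Big\{\int\log|P(sx)|\,d\nu(x)-\int\log|P(x)|\,d\nu(x)\Big\},
\]
where the supremum is over $s\in[1,1+\tau]$ and nonzero polynomials $P$ of degree at most $kq$. The expression in braces is unchanged when $P$ is multiplied by a constant. So $P$ may be restricted to a compact unit sphere, and regularity of $\nu$ gives $\rho(\tau)\to0$ as $\tau\to0$.

Let $\varpi(\tau)>0$ be the harmonic measure at $0$ of the segment $[1,1+\tau]$, in the domain $\{|z|<3\}\setminus[1,1+\tau]$.

Fix $\tau$ and $\eta>0$, and take $m$ and $Y$ from Lemma~\ref{lem:upper}. Let $3\ep\leq e^{-Hm}$ and $n=\ell m$. Fix a typical $\om$ and a unit vector $y\in\wedge^kV(\om)$. By the Hahn--Banach theorem, there is a functional $\Phi$ of norm one on $\wedge^k\cB$ with $\Phi((\wedge^k\cL_\om^{(n)})y)=J(\cL_\om^{(n)}|V(\om))$. The function
\[
D(x_0,\dots,x_{n-1})=\Phi\Big(\wedge^k\big(\cL_{\sg^{n-1}\om}(x_{n-1})\cdots\cL_\om(x_0)\big)\,y\Big)
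\]
is a polynomial, of degree at most $kq$ in each $x_t\in\mathbb C^d$. For $z\in\mathbb C$, define
\[
u(z)=\EE_\xi\log|D(z\ep\xi_0,\dots,z\ep\xi_{n-1})|.
\]
This is an average of subharmonic functions which are locally uniformly bounded above, so it is subharmonic. We have
\begin{equation}\label{eq:u01}
u(0)=\log J(\cL_\om^{(n)}|V(\om)),\qquad u(1)\leq\EE_\xi\log\|\wedge^k\cL^{\ep,(n)}_{\om,\xi}\|.
\end{equation}

By Lemmas~\ref{lem:fit}(a) and \ref{lem:upper}, on the disc $|z|\leq3$ we have
\[
u\leq M:=n\Lm_k+\sum_{l<\ell}Y(\sg^{lm}\om).
\]
The two-constants theorem \cite[\S4.3]{Ransford} therefore gives
\begin{equation}\label{eq:twoconst}
u(0)\leq\varpi(\tau)\sup_{[1,1+\tau]}u+(1-\varpi(\tau))M.
\end{equation}

Next let $s\in[1,1+\tau]$. In the definition of $u(s)$, replace $s\ep\xi_t$ by $\ep\xi_t$, for one $t$ at a time. With the other variables fixed, $D$ is a polynomial of degree at most $kq$ in $\xi_t$. Either it vanishes identically, or the replacement lowers the integral over $\xi_t$ by at most $\rho(\tau)$. All integrands are bounded above, so Tonelli's theorem yields
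\begin{equation}\label{eq:replace}
u(1)\geq u(s)-n\rho(\tau).
\end{equation}

Combining \eqref{eq:u01}, \eqref{eq:twoconst} and \eqref{eq:replace},
\[
\EE_\xi\log\|\wedge^k\cL^{\ep,(n)}_{\om,\xi}\|\geq M-\frac{M-\log J(\cL_\om^{(n)}|V(\om))}{\varpi(\tau)}-n\rho(\tau).
\]
This inequality no longer involves $y$ or $\Phi$. Integrate it over $\om$, using \eqref{eq:meanJ} and $n\Lm_k\leq\int M\,d\PP\leq n(\Lm_k+\eta)$. Dividing by $n$ and letting $\ell\to\infty$, we obtain
\[
\Sigma_k(\cL^\ep)\geq\Lm_k-\frac{\eta}{\varpi(\tau)}-\rho(\tau)
\]
for all small $\ep$. Let $\ep\to0$, then $\eta\to0$, and then $\tau\to0$.
\end{proof}

\subsection{The randomized Ulam scheme}
Here $N$ is large, $\ep=1/N$ and $\zeta=\zeta_N$. For an $N\times N$ matrix $M$, let $\Gamma(M)$ be the largest modulus of a $k\times k$ minor. Suppose $A=\Pi_NA\Pi_N$ has matrix $M$ in the basis $(e_i)$. Since $\|e_i\|\leq3$ and $\|e_i^*\|\leq1$, inequality \eqref{eq:det} and expansion in this basis give
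\begin{equation}\label{eq:minors}
N^{-3k}\|\wedge^kA\|\leq\Gamma(M)\leq k!\,3^k\|\wedge^kA\|.
\end{equation}

The next lemma says that a product may be cut at any chosen times, at a cost of order $\log N$ for each cut.

\begin{lemma}\label{lem:cut}
Let $M_0,\dots,M_c$ and $U_1,\dots,U_c$ be fixed $N\times N$ matrices, and let $\xi_1,\dots,\xi_c$ be independent noise matrices as in \S\ref{S:maps}. Then
\[
\EE_\xi\log\Gamma\big(M_c(U_c+\zeta\xi_c)M_{c-1}\cdots(U_1+\zeta\xi_1)M_0\big)
\geq\sum_{l=0}^c\log\Gamma(M_l)-ck\Big(\log\frac1\zeta+2K_0\Big).
\]
\end{lemma}
\begin{proof}
For each $l$, choose a set of rows $\mathsf R_l$ and a set of columns $\mathsf C_l$ whose minor realizes $\Gamma(M_l)$. For $l\geq1$, mark $k$ entries of $\xi_l$ which match the rows $\mathsf C_l$ bijectively with the columns $\mathsf R_{l-1}$. Condition on all unmarked entries.

Consider the minor of the whole product with rows $\mathsf R_c$ and columns $\mathsf C_0$. By the Cauchy--Binet formula, it is affine in each marked entry. Only one $k\times k$ minor of $U_l+\zeta\xi_l$ contains all $k$ marked entries of $\xi_l$. Hence the coefficient of the product of all $ck$ marked entries has modulus $\zeta^{ck}\prod_l\Gamma(M_l)$.

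For a single entry $X$ and constants $v,w$, we have
\[
\EE\log|vX+w|\geq\log|v|+K_0\int_{-1}^1\log|x|\,dx=\log|v|-2K_0.
\]
Apply this to the marked entries one after another.
\end{proof}

On short pieces of orbit, the full branch provides enough volume.

\begin{lemma}\label{lem:short}
If $N$ is large and $b_\om^{(n)}\leq N^{1/4}$, then every $(1/N)$-product of length $n\geq1$ at $\om$ satisfies $\|\wedge^kA^{(n)}\|\geq N^{-k}$.
\end{lemma}
\begin{proof}
Divide $I$ into $k$ equal intervals $Z_j$, and put $v_j=Q_\om\cdots Q_{\sg^{n-1}\om}\ind_{Z_j}$. Then $\cL_\om^{(n)}v_j=\ind_{Z_j}$ and $\|v_j\|\leq3N^{1/4}$. Since $n\leq b_\om^{(n)}$, \eqref{eq:tel} gives $|A^{(n)}v_j-\ind_{Z_j}|\leq3N^{-1/4}$. The functionals $w_i(f)=k\int_{Z_i}f\,dx$ have norm at most $k$, and $|\det(w_i(A^{(n)}v_j))|\geq\frac12$ for large $N$. By \eqref{eq:det}, $\|\wedge^kA^{(n)}\|$ is at least a constant times $N^{-k/4}$.
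\end{proof}

\begin{proposition}\label{prop:ulam}
For the randomized Ulam scheme, $\liminf_{N\to\infty}\Sigma_k(\cL^{1/N})\geq\Lm_k$.
\end{proposition}
\begin{proof}
Fix $\delta$ as in Lemma~\ref{lem:cone}, and let $m=\lfloor H^{-1}\log N\rfloor$. Then $1/N\leq e^{-Hm}$ and $\log N\leq2Hm$. Below, $C$ denotes constants independent of $N$, $\ell$ and $\om$.

Divide the times $0\leq t<n=\ell m$ into $\ell$ blocks of length $m$. Call block $l$ \emph{good} if $\sg^{lm}\om\in G_m$, and \emph{bad} otherwise. We place cuts in the bad blocks only, in a way that depends only on $\om$. The first and last times of a bad block are cuts. Going through the block from left to right, a time $t$ is also made a cut if the product of the $b_{\sg^{t'}\om}$, over the times $t'\leq t$ after the previous cut, exceeds $N^{1/4}$. So bad block $l$ contains at most $2+4\log b^{(m)}_{\sg^{lm}\om}/\log N$ cuts. The total number $c$ of cuts therefore satisfies
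\begin{equation}\label{eq:cuts}
c\log N\leq4\sum_{l\text{ bad}}\big(Hm+\log b^{(m)}_{\sg^{lm}\om}\big).
\end{equation}

Removing the cut times leaves $c+1$ segments. Let $M_0,\dots,M_c$ be the corresponding products of the matrices $U_{\sg^t\om}+\zeta\xi_t$. There are three kinds of segment, and for each we have a bound valid for all values of the noise.
\begin{itemize}
\item An empty segment gives the identity matrix, so $\Gamma=1$.
\item A nonempty segment inside a bad block has $\Gamma\geq N^{-4k}$, by Lemma~\ref{lem:short} and \eqref{eq:minors}.
\item A maximal run of $\ell'$ good blocks has $\log\Gamma\geq\ell'm(\Lm_k-(k+2)\delta)-3k\log N$, by Lemma~\ref{lem:cone} and \eqref{eq:minors}.
\end{itemize}
Condition on the noise away from the cuts, and apply Lemma~\ref{lem:cut}. Using $\log(1/\zeta)\leq a\log N$ and \eqref{eq:minors}, we get
\[
\EE_\xi\log\|\wedge^k\cL^{\ep,(n)}_{\om,\xi}\|\geq m\big(\Lm_k-(k+2)\delta\big)\,\#\{\text{good blocks}\}-C(c+1)\log N.
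\]
Insert \eqref{eq:cuts}, integrate over $\om$, divide by $n$, and let $\ell\to\infty$. This gives
\[
\Sigma_k(\cL^{1/N})\geq\big(\Lm_k-(k+2)\delta\big)\PP(G_m)-C\int_{\Om\setminus G_m}\Big(1+\frac1m\log b_\om^{(m)}\Big)\,d\PP .
\]
Let $N\to\infty$, use \eqref{eq:bad}, and then let $\delta\to0$.
\end{proof}

\section{Main results}\label{S:main}

\begin{theorem}\label{thm:A}
Let $\cL$ be a cocycle on a Banach space, and let $\cL^\ep$ be a polynomial perturbation \eqref{eq:poly} with a regular noise law. For every real $\kappa\geq\kappa_0(\cL)$, the spectrum above $\kappa$ is stable in $\|\cdot\|$.
\end{theorem}

\begin{theorem}\label{thm:B}
Let $\cL$ be the transfer operator cocycle of a random open or closed map as in \S\ref{S:maps}, with Lasota--Yorke threshold $\kappa$. Under the randomized Ulam scheme \eqref{eq:ulam}, the spectrum above $\kappa$ is stable in $L^1$.
\end{theorem}

Part (A) of the Main Theorem is Theorem~\ref{thm:A} with $d=q=1$ and $R_\om f=\cL_\om(\phi_\om f)$, after rescaling the noise. Part (B) is Theorem~\ref{thm:B} with $\zeta_N=N^{-a}$.

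We prove the two theorems together. In both cases Lemma~\ref{lem:fit} places us in the framework of \S\ref{S:basic}. By Propositions~\ref{prop:poly} and \ref{prop:ulam}, and by Lemma~\ref{lem:upper},
\begin{equation}\label{eq:both}
\liminf_{\ep\to0}\Sigma_{k_i}(\cL^\ep)\geq\Lm_{k_i}\quad(1\leq i\leq r),\qquad
\limsup_{\ep\to0}\Sigma_j(\cL^\ep)\leq\Lm_j\quad(j\leq k+1).
\end{equation}
Here $k_i=d_1+\dots+d_i$ and $k_0=0$, and we have used that $k_1,\dots,k_r$ are all admissible.

\subsection{Convergence of the exponents}
\begin{proof}[Proof of property (i) of Definition~\ref{def:stable}]
Let $1\leq i\leq r+1$, and suppose inductively that $\lm_j^\ep\to\lm_j$ for $j\leq k_{i-1}$. Put $j=k_{i-1}+1$. For each $\ep$, Theorem~\ref{thm:met} shows that either $\lm_j^\ep=\kappa_0(\cL^\ep)$ or $\lm_1^\ep+\dots+\lm_j^\ep=\Sigma_j(\cL^\ep)$. By Lemma~\ref{lem:fit} and \eqref{eq:both}, it follows that $\limsup\lm_j^\ep\leq\mu_i$. For $i=r+1$ this finishes the proof.

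For $i\leq r$, monotonicity gives the same upper bound for all $d_i$ exponents $\lm_j^\ep,\dots,\lm_{k_i}^\ep$. On the other hand, $\lm_1^\ep+\dots+\lm_{k_i}^\ep\geq\Sigma_{k_i}(\cL^\ep)$. So by \eqref{eq:both}, the sum of these $d_i$ exponents has lower limit at least $d_i\mu_i$. Hence each of them tends to $\mu_i$.
\end{proof}

\subsection{Convergence of the Oseledets spaces}
Fix $i\leq r$. We first show that the perturbed space $E_i^\ep$ attains its growth rate on a time scale which does not depend on $\ep$.

\begin{lemma}\label{lem:scale}
For every $\eta>0$ and every sufficiently large $m$,
\[
\limsup_{\ep\to0}\ \EE\sup_{0\neq f\in E_i^\ep(\hat\om)}\bigg|\log\frac{\|\cL_{\hat\om}^{\ep,(m)}f\|}{\|f\|}-m\mu_i\bigg|\leq(3d_i+2)\eta m.
\]
\end{lemma}
\begin{proof}
Write $A=\cL_{\hat\om}^{\ep,(m)}$, $E=E_i^\ep(\hat\om)$, $U=\bigoplus_{l\leq i}E_l^\ep(\hat\om)$ and $j=k_i$. Take $Y$ from Lemma~\ref{lem:upper}. By the first inequality in \eqref{eq:J},
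\[
\log\fm(A|E)\geq W:=\log J(A|U)-m\Lm_{j-1}-Y-\log C_j.
\]
Lemma~\ref{lem:upper} also gives $W\leq m\mu_i$. By \eqref{eq:meanJ} for $\cL^\ep$ and property (i), $\EE W\geq m\mu_i-2\eta m$ when $m$ is large and $\ep$ is small.

By the second inequality in \eqref{eq:J},
\[
\log\|A|_E\|-W\leq\log J(A|E)-d_iW+\log C_{d_i}.
\]
Since $\EE\log J(A|E)\to md_i\mu_i$, the right side has mean at most $3d_i\eta m$ when $m$ is large and $\ep$ is small. The claim follows, because $\log(\|Af\|/\|f\|)$ lies between $W$ and $\log\|A|_E\|$ for every nonzero $f\in E$.
\end{proof}

\begin{proof}[Proof of property (ii) of Definition~\ref{def:stable}]
Fix a small $\delta>0$. We write $x\lesssim y$ if $x\leq e^{C\delta m}y$ for all large $m$, where $C$ does not depend on $\delta$, $m$ or $\ep$. Put $\hat\om'=\hat\sg^m\hat\om$ and $\om'=\sg^m\om$, and let
\[
A=\cL_{\hat\om}^{\ep,(m)},\qquad A'=\cL_{\hat\om'}^{\ep,(m)}.
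\]
Choose $m$ large and then $\ep$ small. By Lemma~\ref{lem:scale} and Markov's inequality, the following holds with probability as close to one as we wish. Both $\om$ and $\om'$ lie in $G_m$. Moreover, $A$ on $E_i^\ep(\hat\om)$ and $A'$ on $E_i^\ep(\hat\om')$ multiply the norm of every vector by a factor between $e^{m(\mu_i-\delta)}$ and $e^{m(\mu_i+\delta)}$. We work on this event.

Let $f\in E_i^\ep(\hat\om')$ with $\|f\|=1$. Write $f=Ah$ with $h\in E_i^\ep(\hat\om)$, so that $\|h\|\lesssim e^{-m\mu_i}$. We show that the components of $h$ other than $h_i=P_{i,\om}h$ contribute little to $f$.

For $j>i$, (G1) gives $e^{m\mu_j}\|P_{j,\om}h\|\lesssim e^{-\gamma m}$. Likewise $e^{m\mu_{r+1}}\|h\|\lesssim e^{-\gamma m}$. For $j<i$, apply \eqref{eq:B2}, (G1) and (G2), first at $\om'$ and then at $\om$:
\begin{gather*}
e^{m\mu_j}\|P_{j,\om'}f\|\lesssim\|A'f\|+e^{m\mu_{r+1}}\lesssim e^{m\mu_i},\\
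e^{m\mu_j}\|P_{j,\om}h\|\lesssim\|P_{j,\om'}f\|+e^{m\mu_{r+1}}\|h\|\lesssim e^{-\gamma m}.
\end{gather*}
Applying \eqref{eq:B1} to $h-h_i$, we conclude that $\|f-Ah_i\|\lesssim e^{-\gamma m}$.

In particular $\|Ah_i\|\geq\frac12$, if $\delta$ was chosen small enough. By \eqref{eq:B1} again, $e^{m\mu_i}\|h_i\|\gtrsim1$. Let $v=\cL_\om^{(m)}h_i\in E_i(\om')$. Then $\|v\|\gtrsim1$ by (G2), and so $|v|\gtrsim1$ by Lemma~\ref{lem:holder} and (G1). Since $m$ is fixed, \eqref{eq:tel} gives $|Ah_i-v|\leq e^{-\gamma m}$ for small $\ep$. Therefore $|f-v|\lesssim e^{-\gamma m}|v|$.

For small $\delta$ and large $m$, this implies $|f-v|\leq e^{-\gamma m/2}|f|$. The bound holds for all $f\in E_i^\ep(\hat\om')$ simultaneously, and $\hat\om'$ has the same law as $\hat\om$. As $m$ is arbitrarily large, property (ii) follows. This completes the proofs of Theorems~\ref{thm:A} and \ref{thm:B}.
\end{proof}

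\begin{remark}
Two things are not claimed. First, Theorem~\ref{thm:A} does not cover noise in the maps themselves, such as $T_\om+\ep\xi_t$, because the transfer operator is not polynomial in such noise. Second, the threshold in Theorem~\ref{thm:B} comes from the one-step inequality \eqref{eq:LY}, and it may be larger than the index of compactness.
\end{remark}

\section{Examples}\label{S:examples}

\subsection{Non-transitive and intermittent maps, and escape rates}
\begin{example}
Let $\log g_\om$ be strongly contracting in the sense of \cite[\S4]{AFGTV}. This includes the non-transitive open maps and the random intermittent maps of \cite[\S\S7.2--7.3]{AFGTV}. The Ruelle--Perron--Frobenius decomposition of \cite[\S6.2]{AFGTV} shows that $\lm_1>\lm_2$. It also shows that $\lm_1$ is the expected pressure and that $E_1$ is spanned by the equivariant density.

By Theorem~\ref{thm:A}, these objects and all further isolated exponents are stable under the random weights $g_\om(1+\ep\xi_0\phi_\om)$. Here $\phi_\om$ may be supported in an arbitrarily small interval, and $\xi_0$ may have the Cantor distribution. One may also let a random fraction $\ep\xi_0\geq0$ of the mass survive in the hole. For this, take $R_\om$ to be the transfer operator of the branches inside $H_\om$, assuming that it is a cocycle. Since escape rates are differences of top exponents \cite[\S7.4]{AFGTV}, they are stable as well.
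\end{example}

\begin{example}
Suppose in addition that the branches are Lipschitz as in \S\ref{S:maps}, and that strong contraction holds in one step ($n_*=1$ in \cite{AFGTV}). With $\alpha_\om$ as in \eqref{eq:alpha}, this means
\[
\kappa=\int\log\alpha_\om\,d\PP<\int\log\big(n_\om\Einf g_\om\big)\,d\PP,
\]
where $n_\om$ is the number of full branches. Since $\Einf\cL_\om f\geq n_\om\Einf g_\om\Einf f$ for $f\geq0$, the right side is at most $\lm_1$. So Theorem~\ref{thm:B} applies to the pressure and the equivariant density. It also applies to every lower exponent above $\kappa$.
\end{example}

\subsection{Degenerate noise for matrix cocycles}
\begin{example}
Let $\cL_\om$ be any matrix cocycle, invertible or not, and add $\ep\xi_0$ to a single entry. If the law of $\xi_0$ is regular, Theorem~\ref{thm:A} shows that all exponents converge. The same holds for noise which preserves an algebraic structure. For instance, take the symplectic transfer matrices of an ergodic Schr\"odinger operator on a strip, with a bounded potential. At every energy, all Lyapunov exponents are stable under the addition of a small i.i.d.\ potential with a compactly supported, bounded density.

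Some regularity of the noise is necessary. Let $\cB=\mathbb C$, and let $\cL_\om=-2^{-j}$ with probability $2^{-j}$, for $j\geq1$. Then $\lm_1$ is finite. If $\xi_0$ has an atom at $1$, the cocycle $\cL_\om+\ep\xi_0$ has exponent $-\infty$ for every $\ep=2^{-j}$.
\end{example}

\subsection{Ulam's method without noise}
The last example proves part (C) of the Main Theorem. The mechanism of collapse is the one found in \cite{GTQ21}.

\begin{example}
Let $T_0(x)=3x\bmod1$. To define $T_1$, divide each half of $I$ into eleven equal intervals. Map ten of them affinely onto that same half, and the eleventh affinely onto $I$. Choose $T_0$ or $T_1$ independently at each step, with equal probabilities. Take no holes and $g_\om=1/|T_\om'|$. Write $\cL_0$ and $\cL_1$ for the two transfer operators.

On a branch $Z$ the weight is a constant $g_Z$. The corresponding term of $\cL_if$ has variation at most $g_Z\big(3\var_Z(f)+2\,\mathrm{Leb}(Z)^{-1}\int_Z|f|\,dx\big)$. So \eqref{eq:LY} holds with $\alpha=1$ for $T_0$ and $\alpha=3/11$ for $T_1$. This gives $\kappa=\frac12\log\frac9{33}$.

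Let $h=\ind_{[0,1/2)}-\ind_{[1/2,1]}$. A direct computation gives
\[
\cL_01=\cL_11=1,\qquad\cL_0h=\tfrac13h,\qquad\cL_1h=\tfrac{10}{11}h.
\]
Thus every nonzero vector in the plane spanned by $1$ and $h$ has growth rate at least $\frac12\log\frac{10}{33}$. It follows that
\[
\lm_2\geq\tfrac12\log\tfrac{10}{33}>\kappa.
\]

Now let $N=3^n$. For $l\geq1$, the operator $\cL_0$ maps step functions on the grid of size $3^{-l}$ to step functions on the grid of size $3^{-l+1}$. So the $n$th power of its Ulam matrix has rank one. Almost surely, $T_0$ is at some point chosen $n$ times in a row. Hence the second exponent of the Ulam cocycle without noise equals $-\infty$, for every $n$.

By Theorem~\ref{thm:B}, adding independent noise of size $N^{-a}$ to the entries, for any fixed $a\geq2$, makes the second exponent converge to $\lm_2$.
\end{example}

\end{document}
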